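\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathtools,enumerate,indentfirst}
\usepackage[margin=22truemm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\s}{\bm{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
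\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\opr}{\overline{\mathrm{pr}}}
\newcommand{\new}{\mathrm{new}}

\title{Conductors and local newforms for metaplectic covers\\ of rank 1 and arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the double cover of $\SL_2$ over a $p$-adic field with $p$ odd, Ishimoto determined the dimensions of the spaces of local newforms, under a bound on the nebentypus in the supercuspidal case.
We prove a dimension formula for the cover of any degree $n$, in any residual characteristic, for every irreducible genuine representation and every nebentypus.
The wild covers, for which $p$ divides $n$, are included.
The formula is a finite sum, written in terms of the Shimura lift to $\GL_2$ and the distances between the $n$-th roots of unity.
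\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Background \& Main results}
Casselman \cite{cas} turned the Atkin--Lehner theory \cite{al} into a statement on $\GL_2$ over a $p$-adic field $F$: in an infinite-dimensional irreducible representation $\tau$, the vectors of level $m$ form a space of dimension $(m-c(\tau)+1)^+$.
Lansky--Raghuram \cite{lr} treated $\SL_2(F)$.
For its double cover, Roberts--Schmidt \cite{rs} counted the newforms, and Ishimoto \cite[Theorem 1.1]{ish} found the dimension at each level.
He assumes that $p$ is odd and, for a supercuspidal representation, that the conductor of the nebentypus is at most half the minimal conductor of the representation.
Again for the double cover, \cite{ish2} gives a formula for the conductor and a theory of Kohnen--Ueda type when $p$ is odd, and \cite{bkp} studies newforms over $\Q_p$ through Hecke algebras.
At $p=2$ one has the global trace identities of Niwa \cite{niw} and Ueda \cite{ued}, and the types of minimal depth of \cite{sw,kt}.
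We know of no dimension formula in the literature for wild covers of higher degree.

Here we solve the problem for all covers.
Let $n\geq2$, assume that $F$ contains the group $\mu_n$ of $n$-th roots of unity, and let $\wt G$ be the $n$-fold metaplectic cover of $G=\SL_2(F)$.
By Moore \cite{moo}, these covers account for all finite topological central extensions of $G$.
Let $N_i$ and $\bar N_i$ be the upper and lower unipotent subgroups with entries in $\pp^i$, lifted canonically, and let $T_0$ be the diagonal subgroup of $\SL_2(\OO)$.
The group $\wt T_0$ need not be abelian when $p\mid n$, so a nebentypus is taken to be an irreducible genuine representation $\eta$ of $\wt T_0$.
For an irreducible genuine representation $\pi$ of $\wt G$ and $m,\varepsilon\in\Z$, put
\begin{equation*}
\pi^{K^\varepsilon_m}_\eta=\Hom_{\wt T_0}\bigl(\eta,\ \pi^{N_{-\varepsilon}}\cap\pi^{\bar N_{m+\varepsilon}}\bigr).
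\end{equation*}
For $n=2$, $p$ odd and $\varepsilon\in\{0,1\}$, these are the spaces of \cite{ish}, with $\eta$ normalized by a splitting.
We always assume that $\eta$ and $\pi$ agree on the preimage of $-1$, since otherwise the spaces vanish.

The answer is governed by the piecewise linear function
\begin{equation*}
\phi(t)=\sum_{\zeta\in\mu_n}\min\bigl(t,\ord(1-\zeta)\bigr),\qquad t\geq0,
\end{equation*}
which is the identity exactly when $p\nmid n$.
In \S\ref{subsec:level} we use $\phi$ to attach to $(\eta,\varepsilon,m)$ an integer $M$, roughly the solution of $m=2\phi(M/2)$, and a step function $\lambda$ on $\OO^\times$.
For an irreducible representation $\tau$ of $\GL_2(F)$ with character $\Theta_\tau$, we put
\begin{equation}\label{eq:D}
D(\tau)=|n|\,q^{m-M}\left(d_M(\tau)+\int_{\OO^\times\setminus U^{\lceil M/2\rceil}}\bigl(\lambda(y)|y-1|-1\bigr)\,\Theta_\tau\begin{pmatrix}y&\\&1\end{pmatrix}d^\times y+e(\tau)\right).
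\end{equation}
Here $d_M(\tau)$ is Casselman's dimension at level $M$, and $e(\tau)$ is given by one value of $\Theta_\tau$ on the unramified torus.
The integral is a finite sum, and all terms are written out in \S\ref{sec:GL2}.
The main result (Theorems \ref{thm:even} and \ref{thm:odd}) is the following.

\begin{theorem}\label{thm:main}
Let $p$, $n$, $\pi$, $\eta$ and $\varepsilon$ be arbitrary.
There is an explicit integer $c^\varepsilon(\eta)\geq1$ such that $\pi^{K^\varepsilon_m}_\eta=0$ for $1\leq m<c^\varepsilon(\eta)$ and the following holds for $m\geq c^\varepsilon(\eta)$.
\begin{enumerate}[(1)]
\item If $n$ is even and $\tau$ is the Shimura lift of $(\pi,\eta)$, then $\dim\pi^{K^\varepsilon_m}_\eta=D(\tau)$.
\item If $n$ is odd and $\tau_1,\dots,\tau_g$ are the Shimura lifts of $(\pi,\eta)$, then $\dim\pi^{K^\varepsilon_m}_\eta$ is the sum of $\frac12\sum_iD(\tau_i)$ and an explicit term. That term vanishes unless the $\tau_i$ are stable under the unramified quadratic twist.
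\end{enumerate}
These formulae also give the dimensions of all the spaces of newforms, by \eqref{eq:new}.
\end{theorem}

For even $n$ and square integrable $\tau$ of conductor at least $2$, we deduce the conductor of $\pi$ in closed form (Corollary \ref{cor:cond}).
The formula simplifies when $\tau$ is deep compared with $\mu_n$.

\begin{corollary}\label{cor:deep}
Let $n$ be even and $\tau$ supercuspidal, and let $c_0$ be the least conductor of a twist of $\tau$.
Assume that $\lfloor c_0/2\rfloor>\ord(1-\zeta)$ for all $1\neq\zeta\in\mu_n$, which is automatic if $p\nmid n$.
Put $m'=m-2\ord(n)$. Then
\begin{equation*}
\dim\pi^{K^\varepsilon_m}_\eta=\begin{cases}0,&m'<c(\tau),\\ |n|^{-1}(m'-c(\tau)+1),&m'\geq c(\tau),\ m'\text{ odd},\\ |n|^{-1}(m'-c(\tau)+1+(-1)^\varepsilon\epsilon),&m'\geq c(\tau),\ m'\text{ even},\end{cases}
\end{equation*}
where $\epsilon=0$ if $c_0$ is odd, and $\epsilon$ is a sign independent of $m$ and $\varepsilon$ if $c_0$ is even.
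Newforms occur only for $m'=c(\tau)$ and $m'=c(\tau)+1$, and their total dimension is $2|n|^{-1}$.
\end{corollary}

The proofs in \cite{ish} use the classification of the representations of the double cover.
We instead write the dimension as an integral of the character over quadratic polynomials, and pull it back by the $n$-th power map using Flicker's character identity \cite{fli}.
That identity, whose proof is global, is our main external input.
It was used by Flicker--Kazhdan \cite{fk} and Zou \cite{zou} to study Whittaker dimensions, and our comparison may be seen as a local form of those of Niwa and Ueda.
For odd $n$ there is also an endoscopic term.
To evaluate it we use a theorem of Szpruch \cite{szp}, and the transfer of inducing data to a double cover, an idea of Manderscheid \cite{man} which \cite{ish} also employs.
We do not address the non-vanishing of Whittaker functionals on newforms \cite[Theorem 1.3]{ish}.

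\subsection*{Organization}
\S\ref{sec:int} evaluates an elementary integral, which carries the arithmetic of the problem.
\S\ref{sec:meta} introduces the covers and relates the dimensions to that integral.
\S\ref{sec:GL2} lists the character values of $\GL_2(F)$ which enter \eqref{eq:D}.
Covers of even degree are treated in \S\ref{sec:even}, and those of odd degree in \S\ref{sec:odd}.

\subsection*{Convention \& Notation}
The field $F$ is a finite extension of $\Q_p$, with ring of integers $\OO$, maximal ideal $\pp=\varpi\OO$ and residue field of order $q$.
We extend $\ord$ and $|x|=q^{-\ord(x)}$ to an algebraic closure.
Put $U^0=\OO^\times$ and $U^j=1+\pp^j$ for $j\geq1$.
We write $E$ for the unramified quadratic extension, $x\mapsto\bar x$ for its conjugation, and $\kappa$ for the unramified quadratic character of $F^\times$.
Conductor exponents are denoted by $c(\cdot)$, and $x^+=\max(x,0)$.
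The additive measures give $\OO$ and $\OO_E$ volume $1$, and $d^\times y$ gives $\OO^\times$ volume $1$.

We fix an embedding $\mu_n\subset\C^\times$ and write $(\cdot,\cdot)$ for the Hilbert symbol of degree $n$.
Representations are smooth and complex, and a representation is genuine if $\mu_n$ acts through this embedding.
We abbreviate $\tau\otimes(\chi\circ\det)$ to $\tau\otimes\chi$.
Square integrable means essentially square integrable.

\section{An integral over quadratic polynomials}\label{sec:int}
In this section $n=1$ is allowed.

\subsection{Roots of units}
For $j\geq1$ put $n_j=\#(\mu_n\cap U^j)$.
The function $\phi$ has slope $n_j$ on $[j-1,j]$.
Since $n_{j+1}\mid n_j$, we have $n_j\mid\phi(r)$ for all integers $0\leq r\leq j$.
For a unit $x$ algebraic over $F$, put $r(x)=\max_{\zeta\in\mu_n}\ord(x-\zeta)$.
Factoring $x^n-1$ gives
\begin{equation}\label{eq:phi}
\ord(x^n-1)=\phi(r(x)).
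\end{equation}
Put
\begin{equation*}
R=\{z\in\OO^\times\mid(u,z)=1\text{ for all }u\in\OO^\times\},\qquad R_j=R\cap U^{\phi(j)}.
\end{equation*}
Let $L/F$ be the unramified extension of degree $n$.
By class field theory $R=\OO^\times\cap L^{\times n}$, and $(\varpi,\delta^n)=(\Fr(\delta)/\delta)^{\pm1}$ for $\delta^n\in R$, with a sign fixed by conventions.

\begin{lemma}\label{lem:R}
The character $(\varpi,\cdot)$ maps $R$ onto $\mu_n$ with kernel $\OO^{\times n}$, and $R_j$ onto $\mu_{n_j}$ with kernel $(U^j)^n$.
We have $[R:R_j]=(q-1)q^{j-1}$, and $R\cap U^s=R_j$ for $\phi(j-1)<s\leq\phi(j)$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the group of $\delta\in\OO_L^\times$ with $\Fr(\delta)/\delta\in\mu_n$, and put $\mathcal R_j=\mathcal R\cap U_L^j$.
Then $R=\mathcal R^n$, and \eqref{eq:phi} shows that $R\cap U^s=(\mathcal R_j)^n$ in the stated range.
The groups $\OO_L^\times$ and $U_L^j$ are cohomologically trivial.
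Hence $\delta\mapsto\Fr(\delta)/\delta$ maps $\mathcal R$ onto $\mu_n$ with kernel $\OO^\times$, and $\mathcal R_j$ onto $\mu_{n_j}$ with kernel $U^j$.
Finally $[R:R_j]=[\mathcal R:\mu_n\mathcal R_j]=[\OO^\times:U^j]$.
\end{proof}

\subsection{The level $M$ and the weight $\lambda$}\label{subsec:level}
Fix a character $\rho$ of $R$ and an integer $\varepsilon$.
Put
\begin{equation*}
\rho_k=\rho\cdot(\varpi,\cdot)^{-k-\varepsilon},\qquad \omega(u)=\rho(u^n)\quad(u\in\OO^\times),\qquad j_0=\max(1,c(\omega)).
\end{equation*}
By Lemma \ref{lem:R}, $\rho_k$ is never trivial on $R_j$ if $j<j_0$.
If $j\geq j_0$, it is trivial on $R_j$ for exactly one class of $k$ modulo $n_j$.
Let $s_j$ be the member of this class with $\phi(j-1)<s_j\leq\phi(j)$, and put
\begin{equation*}
k(i)=\phi(\lfloor i/2\rfloor)+s_{\lceil i/2\rceil},\qquad i\geq2j_0-1.
\end{equation*}
Then $2\phi(\frac{i-1}2)<k(i)\leq2\phi(\frac i2)$.
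The integers $k(2j-1)$ and $k(2j)$ differ by $n_j$, and they are the only $k\in(2\phi(j-1),2\phi(j)]$ for which $\rho_k$ is trivial on $R_j$.

Given $m\geq1$, define
\begin{equation*}
M=\min\{i\geq2j_0-1\mid k(i)\geq m\},\qquad h=\lceil M/2\rceil.
\end{equation*}
Put $\dd_0=1$ and $\dd_i=q^{\lfloor i/2\rfloor}+q^{\lceil i/2\rceil-1}$ for $i\geq1$.
For $y\in\OO^\times$, let $j(y)$ be the least $j\geq j_0$ with $\ord(y^n-1)+s_j\geq m$, and define
\begin{equation*}
\lambda(y)=\begin{cases}q^{M-j(y)},&y\notin\mu_nU^h,\\ \dd_M/2,&y\in\mu_nU^h.\end{cases}
\end{equation*}
In the first case $j(y)\geq h>r(y)$, because $j_0\leq j<h$ would give $\phi(r(y))+s_j\leq k(2h-2)<m$.

\subsection{Evaluation of the integral}
Let $\mathcal P$ be the set of polynomials $P=X^2-tX+d$ with $t\in\OO$ and $d\in\OO^\times$, with measure $dP=dt\,dd$.
We write a function on $\mathcal P$ as a symmetric function of the roots $x_1,x_2$.
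On the polynomials with roots in $F$ (resp.\ $E\setminus F$), $dP$ is the image of $\frac12|x_1-x_2|dx_1dx_2$ (resp.\ $\frac12|x-\bar x|dx$).

Let $\Theta$ be an integrable function on $\mathcal P$ with $\Theta(ux_1,ux_2)=\omega(u)\Theta(x_1,x_2)$ for $u\in\OO^\times$.
For $k\geq1$ put
\begin{equation*}
B_k(\Theta)=\int_R\rho_k(z)^{-1}\int_{\ord((x_1^n-z)(x_2^n-z))\geq k}\Theta\,dP\,dz,
\end{equation*}
where $R$ has volume $1$.
Put also
\begin{equation*}
\Phi(y)=|y-1|\,\Theta(y,1),\qquad v_i=\int_{\ord(x_1-1),\,\ord(x_2-1)\geq i/2}\Theta\,dP.
\end{equation*}
Let $j\geq j_0$. If $n/n_j$ is odd, put $e_j=0$.
Otherwise choose $\delta\in\OO_L^\times$ with $\Fr(\delta)/\delta\in\mu_{2n_j}\setminus\mu_{n_j}$.
Modulo $\pp^j$ it is fixed by $\Fr^2$, so it is congruent to some $\xi\in\OO_E^\times$, and $\ord(\xi-\bar\xi)<j$.
Put
\begin{equation}\label{eq:e}
e_j=\tfrac12\,\rho_{k(2j)}(\delta^n)^{-1}\,|\xi-\bar\xi|\;q^{2j}\!\int_{\xi U_E^j}\Theta(x,\bar x)\,dx.
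\end{equation}
If $n_j$ is odd, we may take for $\delta=\xi$ a unit of $E$ of trace zero.

\begin{proposition}\label{prop:B}
We have $B_k(\Theta)=B_k'+B_k''$, where
\begin{equation*}
B'_k=\sum_{\substack{0\leq r<j,\ j\geq j_0\\ \phi(r)+s_j=k}}q^{-j}\int_{r(y)=r}\Phi(y)\,dy,
\end{equation*}
and $B_k''=0$ unless $k=k(i)$ for some $i\geq2j_0-1$. In that case, with $j=\lceil i/2\rceil$,
\begin{equation*}
B''_k=v_i+\tfrac12q^{-j}\int_{\mu_nU^j\setminus U^j}\Phi(y)\,dy+(-1)^iq^{-2j}e_j.
\end{equation*}
\end{proposition}
\begin{proof}
Let $B_k'$ be the contribution of the pairs $(P,z)$ for which one of the numbers $\ord(x_\nu^n-z)$ is less than $k/2$, say for $\nu=1$.
The two valuations then differ, so both roots lie in $F$.
Put $y=x_1/x_2$ and $r=r(y)$, and define $j$ by $\phi(j-1)<k-\phi(r)\leq\phi(j)$.
By \eqref{eq:phi} and Lemma \ref{lem:R}, the domain is given by $r<j$ and $z\in x_2^nR_j$.
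The measure $\Theta\,dP$ is $\Phi(y)\omega(x_2)dy\,dx_2$.
Integration over $z$ and $x_2$ gives $(1-q^{-1})/[R:R_j]=q^{-j}$ if $\rho_k$ is trivial on $R_j$, and $0$ otherwise.
As $n_j\mid\phi(r)$, triviality means that $j\geq j_0$ and $k-\phi(r)=s_j$.
This gives the formula for $B_k'$.

On the rest of the domain both valuations are at least $k/2$.
Define $j$ by $\phi(j-1)<k/2\leq\phi(j)$.
The condition depends only on $zR_j$, so the contribution vanishes unless $k=k(i)$ with $i\in\{2j-1,2j\}$.
Assume this.
Then the integrand in $z$ is constant on each coset of $\OO^{\times n}R_j$, and these cosets have volume $n_j/n$.

For $z=1$ the condition is $r(x_1),r(x_2)\geq i/2$.
It says that each root lies in one of the $n/n_j$ disjoint balls $\ord(x-\zeta)\geq i/2$, with $\zeta\in\mu_n$.
The polynomials with both roots in the same ball have total mass $(n/n_j)v_i$.
If the roots lie in different balls, they belong to $F$, since the balls are Galois stable.
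These polynomials have total mass $\frac12(n/n_j)q^{-j}\int_{\mu_nU^j\setminus U^j}\Phi(y)dy$.
We obtain the first two terms of $B_k''$.

Now let $z\notin\OO^{\times n}R_j$.
By \eqref{eq:phi}, the condition gives $\delta\in L$ with $\delta^n=z$ and $\ord(x_1-\delta)>j-1$.
The root of unity $\zeta=\Fr(\delta)/\delta$ is not in $U^j$, by Lemma \ref{lem:R}.
Hence no extension of $\Fr$ fixes $x_1$, and so $x_1\in E\setminus F$.
It follows that $\ord(x_1-\delta)\geq j$ and $\zeta^2\in U^j$.
Thus only one further coset can contribute, namely the one used in \eqref{eq:e}.
For it, the condition is $x_1\in\mu_n\xi U_E^j$, and the mass is $\frac12(n/n_j)|\xi-\bar\xi|\int_{\xi U_E^j}\Theta(x,\bar x)dx$.
Since $(\varpi,\delta^n)^{n_j}=-1$, we have $\rho_{k(2j-1)}(\delta^n)=-\rho_{k(2j)}(\delta^n)$.
This gives the last term.
\end{proof}

Put $e=e_h$ if $M$ is even, and $e=0$ if $M$ is odd.

\begin{corollary}\label{cor:B}
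If $|x_1-x_2|\Theta$ is bounded, then
\begin{equation*}
q^M\sum_{k\geq m}B_k(\Theta)=\int_{\OO^\times\setminus U^h}\lambda(y)\Phi(y)\,d^\times y+e+Z_M(\Theta),
\end{equation*}
where $Z_M(\Theta)$ depends only on $M$ and $\Theta$, and not on $n$, $\rho$ or $\varepsilon$.
\end{corollary}
\begin{proof}
All sums converge absolutely.
The terms with $e_j$ cancel in pairs and leave $q^{-M}e$.
The terms $v_i$ give $\sum_{i\geq M}v_i$.
It remains to collect the coefficient of $\Phi(y)dy$.
For $y\notin\mu_nU^h$ it is $\sum_{j\geq j(y)}q^{-j}$.
For $y\in\mu_nU^h$, the $B_k'$ contribute $q^{-j}$ for each $j>r(y)$, and the $B_k''$ contribute $\frac12q^{-\lceil i/2\rceil}$ for each $i\geq M$ with $\ord(y-1)<\lceil i/2\rceil\leq r(y)$.
If $y\notin U^h$, the total is $\frac12\sum_{i\geq M}q^{-\lceil i/2\rceil}$.
So the coefficient is $q^{-M}\lambda(y)/(1-q^{-1})$ for all $y\notin U^h$.
If $y\in U^h$, the total is $\sum_{j>\ord(y-1)}q^{-j}$, which does not involve $n$, $\rho$ or $\varepsilon$.
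\end{proof}

\section{The metaplectic group}\label{sec:meta}
\subsection{The covers}
Put $H=\GL_2(F)$, and let $\wt H$ be its $n$-fold cover with section $\s$ and Kubota cocycle
\begin{equation*}
\s(g_1)\s(g_2)=\left(\frac{\bm x(g_1g_2)}{\bm x(g_1)},\frac{\bm x(g_1g_2)}{\bm x(g_2)\det g_1}\right)\s(g_1g_2).
\end{equation*}
Here $\bm x(g)$ is $g_{21}$ if $g_{21}\neq0$, and $g_{22}$ otherwise.
A tilde denotes the preimage in $\wt H$.
Put $t(a)=\diag(a,a^{-1})$ and $\alpha(y)=\diag(y,1)$.
Let $u(b)$ and $\bar u(c)$ be the upper and lower unipotent matrices, lifted by $\s$, and put $N=u(F)$.
The set $A_0=\s(\alpha(\OO^\times))$ is a subgroup which normalizes $N_i$ and $\bar N_i$.

Multiplication by $u(b)$ on either side commutes with $\s$.
For $g_{21}=c\neq0$ the cocycle gives
\begin{equation}\label{eq:coc}
\begin{aligned}
\s(z1_2)\s(g)&=(z,c)\s(zg),&\s(z1_2)\s(g)&=(z,\det g)\s(g)\s(z1_2),\\
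\s(\alpha(y))\bar u(c)&=(y,c)\s(\alpha(y)\bar u(c)),\quad&\s(\alpha(y))^{-1}\s(g)\s(\alpha(y))&=(\det g,y)\s(\alpha(y)^{-1}g\alpha(y)).
\end{aligned}
\end{equation}
The commutator relation in the first row holds for all $g$.

\subsection{Definition of conductors}
Let $\pi$ and $\eta$ be as in the introduction.
For $z\in R$, the element $\s(t(z))$ is central in $\wt T_0$, so we may define a character of $R$ by
\begin{equation*}
\rho(z)=\eta(\s(t(z^{-1}))).
\end{equation*}
The notation of \S\ref{subsec:level} will refer to this $\rho$.
Let $c^\varepsilon(\eta)$ be the least $m\geq1$ such that $U^m\subset R$ and $\rho=(\varpi,\cdot)^\varepsilon$ on $U^m$.
The conductor $c^\varepsilon_\eta(\pi)$ is the least $m$ with $\pi^{K^\varepsilon_m}_\eta\neq0$.

Write $\pr_i$ and $\opr_i$ for the averages over $N_i$ and $\bar N_i$.
For $m\geq1$, the operator $\pr_{-\varepsilon}\opr_{m+\varepsilon}$ has finite rank on $\Hom_{\wt T_0}(\eta,\pi)$.
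Let $T_m^\varepsilon(\pi,\eta)$ be its trace.

\begin{lemma}\label{lem:proj}
We have $\pi^{K^\varepsilon_m}_\eta=0$ for $1\leq m<c^\varepsilon(\eta)$, and $\dim\pi^{K^\varepsilon_m}_\eta=T^\varepsilon_m(\pi,\eta)$ for $m\geq c^\varepsilon(\eta)$.
\end{lemma}
\begin{proof}
For $b\in\pp^{-\varepsilon}$, $0\neq c\in\pp^{m+\varepsilon}$ and $d=1+bc$, we have
\begin{equation}\label{eq:gauss}
\bar u(c)u(b)=(-c,d)^{-1}u(b/d)\bar u(cd)\s(t(d^{-1})).
\end{equation}
Suppose that $U^m\subset R$.
For $i\geq m$, the group $U^i$ is generated by the elements $1-x$ with $\ord(x)=i$, and $(x,1-x)=1$.
Hence $(\varpi,\cdot)^i$ is trivial on $U^i$.
Taking $i=\ord(c)-\varepsilon$, we get $(-c,d)=(\varpi,d)^\varepsilon$.

On a vector fixed by $N_{-\varepsilon}$ and $\bar N_{m+\varepsilon}$, the element $\s(t(d^{-1}))$ acts by $(-c,d)$.
For a given $d\in U^m$ we may use any $c$ of valuation $m+\varepsilon$.
If the space is nonzero, it follows that $U^m\subset R$, and then that $m\geq c^\varepsilon(\eta)$.

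Conversely, let $m\geq c^\varepsilon(\eta)$.
By \eqref{eq:gauss}, $\bar u(c)u(b)v=u(b/d)\bar u(cd)v$ for every $\eta$-isotypic vector $v$.
The map $(b,c)\mapsto(b/d,cd)$ is a bijection preserving the measure.
So the two projections commute, and their product projects onto $\pi^{K^\varepsilon_m}_\eta$.
\end{proof}

The levels $m\leq0$ are classical.
For $m<0$ the two unipotent groups generate $G$, and the space is zero.
For $m=0$ it is zero if $p\mid n$, because then $c^\varepsilon(\eta)\geq2$.
If $p\nmid n$, it is a line when $\pi$ is spherical for the group generated by $N_{-\varepsilon}$ and $\bar N_\varepsilon$ and $\eta$ is the corresponding character, and it is zero otherwise.

Following \cite{rs,ish}, we let $\pi^{K^\varepsilon_m,\new}_\eta$ be the quotient of $\pi^{K^\varepsilon_m}_\eta$ by $\pi^{K^\varepsilon_{m-1}}_\eta+\pi^{K^{\varepsilon+2}_{m-2}}_\eta$.
For $n=2$ the second summand is the image of $\pi^{K^\varepsilon_{m-2}}_\eta$ under their operator $\alpha_2$.
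The two summands intersect in $\pi^{K^{\varepsilon+2}_{m-3}}_\eta$, so
\begin{equation}\label{eq:new}
\dim\pi^{K^\varepsilon_m,\new}_\eta=\dim\pi^{K^\varepsilon_m}_\eta-\dim\pi^{K^\varepsilon_{m-1}}_\eta-\dim\pi^{K^{\varepsilon+2}_{m-2}}_\eta+\dim\pi^{K^{\varepsilon+2}_{m-3}}_\eta.
\end{equation}

\subsection{The result of Flicker}
Characters of irreducible representations of $\wt G$ and $\wt H$ are locally integrable, and locally constant on the regular set \cite{li}.
For $x\in H$ with eigenvalues $x_1\neq x_2$, put $\Delta(x)=|x_1-x_2|/|\det x|^{1/2}$.
If $x^n$ is regular, put $x^*=(-\det x,\tr x)^{n/2}\s(x)^n$ for even $n$, and $x^*=\s(x)^n$ for odd $n$.
This is the lift of the $n$-th power map of \cite{kp2}.
The next theorem is \cite[Theorem 5.2]{fli}; see also \cite[\S\S26--27]{fk} and \cite{zou}.
For $\GL_2$ it carries no restriction on $n$ or $p$.

\begin{theorem}\label{thm:fli}
For every irreducible genuine representation $\Pi$ of $\wt H$ there is a unique irreducible representation $\tau$ of $H$, its Shimura lift, with central character $z\mapsto\Pi(\s(z^n1_2))$ and such that
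\begin{equation}\label{eq:fli}
\Delta(x^n)\Theta_\Pi(x^*)=|n|^{-1}\sum_{y\in F[x],\ y^n=x^n}\Delta(y)\Theta_\tau(y)
\end{equation}
whenever $x^n$ is regular.
The character $\Theta_\Pi$ vanishes above the regular elements which are not $n$-th powers.
The lift determines $\Pi$, and that of $\Pi\otimes\nu$ is $\tau\otimes\nu^n$.
Moreover:
\begin{enumerate}[(1)]
\item $\Pi$ is square integrable if and only if $\tau$ is, and it is supercuspidal if $\tau$ is.
\item If $\tau$ is an irreducible principal series $\pi(\chi_1,\chi_2)$, then the $\chi_i$ are trivial on $\mu_n$, and $\Pi$ is induced from the irreducible genuine representation of the diagonal torus with central character $\s(\diag(a^n,d^n))\mapsto\chi_1(a)\chi_2(d)$.
\end{enumerate}
\end{theorem}

We shall use $x^*$ in the following form, which also shows that $y^*=x^*$ in \eqref{eq:fli}.

\begin{lemma}\label{lem:star}
If $x_{21}\neq0$ and $x^n$ is regular, then $x^*=\s(x^n)$.
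\end{lemma}
\begin{proof}
Put $t=\tr x$ and $d=\det x$.
Define $f_k\in F[t]$ by $f_0=0$, $f_1=1$ and $f_{k+1}=tf_k-df_{k-1}$, so that $x^k=f_kx-df_{k-1}$.
By continuity we may assume that $f_1,\dots,f_n$ do not vanish at $t$.
The cocycle gives $\s(x)^n=\prod_{k=1}^{n-1}(-df_k,f_{k+1})\,\s(x^n)$.
Keeping $d$ fixed, consider
\begin{equation*}
\beta=\{-d,t\}^{-n(n-1)/2}\prod_{k=1}^{n-1}\{-df_k,f_{k+1}\}\in K_2(F(t)).
\end{equation*}
We must show that its specializations have trivial Hilbert symbol.

Consecutive $f_k$ are coprime.
At a zero of $f_k$ with $k<n$ we have $f_{k+1}=-df_{k-1}$, so the tame symbols of the two factors involving $f_k$ cancel.
The zeros of $f_n$ are simple, and at such a zero the last factor has tame symbol $-df_{n-1}=x_1^n$.
There $x_2=\zeta x_1$ with $1\neq\zeta\in\mu_n$.
If $\zeta\neq-1$, then $x_1=t/(1+\zeta)$ lies in the residue field.
If $\zeta=-1$, then $t=0$ and $x_1^n=(-d)^{n/2}$, which the first factor of $\beta$ turns into an $n$-th power.
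Thus all tame symbols of $\beta$ are $n$-th powers.
By Milnor's exact sequence \cite[Theorem 2.3]{mil}, $\beta$ is constant modulo $n$-th powers.
For large $|t|$ we have $f_k\in t^{k-1}F^{\times n}$, and the Hilbert symbol of $\beta$ is $\prod_k(t,t)^{k(k-1)}=1$.
\end{proof}

Matrices with $g_{21}\neq0$ and a given characteristic polynomial $P$ are conjugate under the elements $u(b)\alpha(y)$.
By \eqref{eq:coc}, $\Theta_\Pi(\s(g))$ vanishes unless $\det g\in F^{\times n}$, and it depends only on $P$.
We denote it by $\Theta_\Pi(P)$.
The $n$-th power map has Jacobian $|n|^2$ on the units of each maximal torus.
So \eqref{eq:fli} and Lemma \ref{lem:star} say that, for bounded $f$,
\begin{equation}\label{eq:push}
\int_{\mathcal P}f\,\Theta_\Pi\,dP=|n|\int_{\mathcal P}f(x_1^n,x_2^n)\,\Theta_\tau(x_1,x_2)\,dP.
\end{equation}

\subsection{Passage to $\wt H$}\label{subsec:pass}
For a representation $\Pi$ of $\wt H$, let $\Pi^\rho$ be the space of $A_0$-fixed vectors on which $\s(z1_2)$ acts by $\rho(z)$ for all $z\in R$.
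Let $T^\varepsilon_m(\Pi,\rho)$ be the trace of $\pr_{-\varepsilon}\opr_{m+\varepsilon}$ on $\Pi^\rho$.

Put $n'=n/\gcd(n,2)$, and let $Z_1$ be the group of scalar matrices with entry in $\OO^\times\varpi^{n'\Z}$.
The formulae
\begin{equation*}
\Omega(\s(a1_2))=(a,-1)\,\eta^\vee(\s(t(a)))\quad(a\in\OO^\times),\qquad\Omega(\s(\varpi^{n'}1_2))=1
\end{equation*}
define an irreducible genuine representation of $\wt Z_1$.
It agrees with $\pi$ on the preimage of $-1$, and with $\rho$ on $R$.
Put
\begin{equation*}
\Pi(\pi,\eta)=\Ind_{\wt Z_1\wt G}^{\wt H}(\Omega\boxtimes\pi).
\end{equation*}
This is semisimple of finite length.
The Shimura lifts of its constituents, counted with multiplicity, are called the \emph{Shimura lifts of $(\pi,\eta)$}.
Their central characters restrict to $\omega$ on $\OO^\times$.
Any other nebentypus for $\pi$ is the twist of $\eta$ by $t(a)\mapsto\nu(a)^2$, for a character $\nu$ of $F^\times$ with $\nu(\varpi)=1$.
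This change twists the lifts by $\nu^{-n}$.
Define an involution $A$ of $\Pi(\pi,\eta)$ by $(Af)(g)=\kappa(\det g)f(g)$.

\begin{lemma}\label{lem:pass}
Put $\Pi=\Pi(\pi,\eta)$.
If $n$ is even, then $\Pi$ is irreducible and $T^\varepsilon_m(\pi,\eta)=T^\varepsilon_m(\Pi,\rho)$.
If $n$ is odd, then $T^\varepsilon_m(\pi,\eta)=\frac12(T^\varepsilon_m(\Pi,\rho)+S^\varepsilon_m)$, where $S_m^\varepsilon$ is the trace of $A\,\pr_{-\varepsilon}\opr_{m+\varepsilon}$ on $\Pi^\rho$.
\end{lemma}
\begin{proof}
Conjugation by $g$ twists $\Omega$ by $(\cdot,\det g)^{\pm1}$.
Let $n$ be even, and suppose that this preserves $\Omega$.
The elements of $R$ and of $F^{\times n/2}$ are central in $\wt Z_1$.
Hence $n\mid\ord\det g$ and $\det g$ is a square, that is, $g\in Z_1G$.
So $\Pi$ is irreducible by Mackey's criterion.

For any $n$, a function $f\in\Pi^\rho$ is supported where $n\mid\ord\det g$.
For even $n$ this set is $\wt Z_1\wt GA_0$.
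For odd $n$, the functions supported on $\wt Z_1\wt GA_0$ are those with $Af=f$.
Such an $f$ is determined by $f(1)$, which may be any vector of $\Omega\otimes\pi$ fixed by $A_0\cap\wt Z_1\wt G$.
This group consists of the elements $\s(\alpha(a^2))=(a,-1)\s(a1_2)\s(t(a))$ with $a\in\OO^\times$.
They act by $(\eta^\vee\otimes\pi)(\s(t(a)))$, so $f(1)$ runs over $\Hom_{\wt T_0}(\eta,\pi)$.
The identification respects $\pr_i$ and $\opr_i$.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $\Pi$ be an irreducible genuine representation of $\wt H$ whose lift $\tau$ has central character $\omega$ on $\OO^\times$.
Then $T^\varepsilon_m(\Pi,\rho)=|n|q^m\sum_{k\geq m}B_k(\Theta_\tau)$ for $m\geq1$.
\end{proposition}
\begin{proof}
The trace is the average of $\rho(z)^{-1}\Theta_\Pi\bigl(\s(z1_2)u(b)\s(\alpha(y))\bar u(c)\bigr)$ over $z\in R$, $b\in\pp^{-\varepsilon}$, $y\in\OO^\times$ and $c\in\pp^{m+\varepsilon}$.
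By \eqref{eq:coc}, the argument of $\Theta_\Pi$ is $(zy,c)\s(g)$, where
\begin{equation*}
g=z\begin{pmatrix}y+bc&b\\ c&1\end{pmatrix}.
\end{equation*}
The characteristic polynomial $P$ of $g$ satisfies $P(0)=z^2y$ and $P(z)=-z^2bc$.
On the support of $\Theta_\Pi$ we have $z^2y\in F^{\times n}$, and so $(zy,c)=(c,z)=(\varpi,z)^{\ord c}$.

For $k\geq m$, the event $\ord c=k+\varepsilon$ has probability $(1-q^{-1})q^{m-k}$.
Given $z$ and $c$, the pair $(P(0),P(z))$ is then uniformly distributed on $\OO^\times\times\pp^k$.
In these coordinates $dP$ is the product measure, for which this set has volume $(1-q^{-1})q^{-k}$.
Therefore
\begin{equation*}
T^\varepsilon_m(\Pi,\rho)=q^m\sum_{k\geq m}\int_R\rho_k(z)^{-1}\int_{\ord P(z)\geq k}\Theta_\Pi(P)\,dP\,dz.
\end{equation*}
Now apply \eqref{eq:push}.
\end{proof}

\section{Characters of $\GL_2(F)$}\label{sec:GL2}
We make the terms of \eqref{eq:D} explicit.
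The formulae are classical, and we indicate proofs valid for all $p$.

Let $\tau$ be irreducible with central character $\omega$ on $\OO^\times$.
For $M\geq j_0$, let $d_M(\tau)$ be the dimension of the space on which each $g\in\GL_2(\OO)$ with $g_{21}\in\pp^M$ acts by $\omega(g_{22})$.
It is $(M-c(\tau)+1)^+$ if $\tau$ is infinite-dimensional \cite{cas}.
For $\tau=\chi\circ\det$ it is $1$ if $\chi$ is unramified, and $0$ otherwise.

Write a square integrable $\tau$ as $\tau_0\otimes\chi$, where $\tau_0$ is the Steinberg representation or a minimal supercuspidal representation.
Let $c_0$ and $\omega_0$ be the conductor and the central character of $\tau_0$.
Then $c(\tau)=\max(c_0,2c(\chi))$ by \cite[Proposition 3.4]{tun1}, and $c(\omega_0)\leq c_0/2$.

\begin{lemma}\label{lem:split}
For $1\neq y\in\OO^\times$ we have
\begin{equation*}
\Phi(y)=|y-1|\Theta_\tau(\alpha(y))=\begin{cases}\chi_1(y)+\chi_2(y),&\tau=\pi(\chi_1,\chi_2),\\ \chi(y)|y-1|,&\tau=\chi\circ\det,\\ \chi(y)\bigl(2-\dd_{c_0-1}|y-1|\bigr)^+,&\tau=\tau_0\otimes\chi.\end{cases}
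\end{equation*}
\end{lemma}
\begin{proof}
Only the case of a minimal supercuspidal $\tau_0$ needs comment.
For large $i$, local constancy gives $\Theta_{\tau_0}(\alpha(y))=\tr(\pr_0\,\tau_0(\alpha(y))\,\opr_i)$.
In the Kirillov model both projections are diagonal in the basis of characters $\nu^{-1}$ of $\OO^\times$ placed on the sets $\varpi^k\OO^\times$.
Their product keeps the vectors with $0\leq k\leq i-c(\tau_0\otimes\nu)$.
The trace is therefore
\begin{equation*}
\sum_{k=c_0}^{i}\ \sum_{c(\nu)\leq k/2}\nu(y)^{-1}=\sum_{k=c_0}^{2\ord(y-1)+1}(\dd_k-\dd_{k-1})=\bigl(2|y-1|^{-1}-\dd_{c_0-1}\bigr)^+.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:unr}
Let $x\in\OO_E^\times\setminus F$ and $t=\ord(x-\bar x)$.
\begin{enumerate}[(1)]
\item If $c_0=2l+1$, then $\Theta_{\tau_0}(x)=0$ for $t<l$, and $\Theta_{\tau_0}(x)=-\dd_{2l}\,\omega_0(z)$ for $x\in zU_E^l$ with $z\in\OO^\times$.
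\item If $c_0=2l$, then the parameter of $\tau_0$ is induced from a character $\theta$ of $E^\times$. With $t'=\min(t,l-1)$, we have $\Theta_{\tau_0}(x)=(-1)^{l-t'}q^{t'}(\theta(x)+\theta(\bar x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Steinberg case is clear.
Let $\tau_0$ be supercuspidal, and let $\sigma_E$ be its parameter restricted to $E$.
Let $\psi_0$ be a nontrivial additive character of $E/F$.
By Jacquet--Langlands and the theorem of Tunnell--Saito \cite{tun2,sai}, $-\Theta_{\tau_0}$ is on $E^\times\setminus F^\times$ the sum of the characters $\Lambda$ extending $\omega_0$ with $\epsilon(\sigma_E\otimes\Lambda^{-1},\psi_0)=-1$.
The unramified quadratic twist of $\sigma_E\otimes\Lambda^{-1}$ is conjugate-orthogonal, so it has root number $1$ by \cite[Proposition 5.2]{ggp}.
The condition thus says that $c(\sigma_E\otimes\Lambda^{-1})$ is odd.

In case (1), $\sigma_E$ is irreducible and this conductor is $\max(2l+1,2c(\Lambda))$.
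So we sum over all $\Lambda$ with $c(\Lambda)\leq l$, which gives the assertion.
In case (2), $\sigma_E=\theta\oplus\bar\theta$ with $c(\theta/\bar\theta)=l$ and $\theta=\omega_0$ on $\OO^\times$; see \cite{bh}.
The conductor is odd exactly when $\theta/\Lambda$ or $\bar\theta/\Lambda$ has conductor less than $l$ and of the same parity as $l-1$.
The characters of $\OO_E^\times/\OO^\times$ of conductor at most $a\geq1$ sum at $x$ to $q^a+q^{a-1}$ if $t\geq a$, and to $0$ otherwise.
The alternating sum over $0\leq a\leq l-1$ telescopes to $(-1)^{l-1-t'}q^{t'}$.
\end{proof}

We write $e(\tau)$ for the number $e$ attached to $\Theta_\tau$ in \S\ref{sec:int}.
Suppose that $M$ and $n/n_h$ are even, and that $\tau$ is either square integrable with $c(\tau)\leq M$ or equal to $\chi\circ\det$ with $2c(\chi)\leq M$.
Then Lemma \ref{lem:unr} shows that $\Theta_\tau$ is constant on $\xi U_E^h$, so that
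\begin{equation}\label{eq:etau}
e(\tau)=\tfrac12\,\rho_{k(M)}(\delta^n)^{-1}|\xi-\bar\xi|\,\Theta_\tau(\xi).
\end{equation}
In all other cases the same lemma, together with the vanishing of principal series characters on elliptic elements, gives $e(\tau)=0$.

\section{Covers of even degree}\label{sec:even}
\subsection{The dimension formula}
The first assertion below holds for both parities of $n$.
It is the analogue of Casselman's theorem for $\wt H$.

\begin{theorem}\label{thm:even}
\begin{enumerate}[(1)]
\item In the situation of Proposition \ref{prop:trace}, we have $T_m^\varepsilon(\Pi,\rho)=D(\tau)$ for all $m\geq1$.
\item Let $n$ be even, and let $\tau$ be the Shimura lift of $(\pi,\eta)$. Then $\dim\pi^{K^\varepsilon_m}_\eta=D(\tau)$ for all $m\geq c^\varepsilon(\eta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:trace} and Corollary \ref{cor:B} give
\begin{equation*}
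T_m^\varepsilon(\Pi,\rho)=|n|q^{m-M}\left(\int_{\OO^\times\setminus U^h}\lambda\,\Phi\,d^\times y+e(\tau)+Z_M(\Theta_\tau)\right).
\end{equation*}
Apply the same formula to the cover of degree $1$, with $\Pi=\tau$, $\rho=\omega$ and level $M$.
In that case $\lambda(y)=|y-1|^{-1}$ outside $U^h$, the term $e$ is zero, and the trace is $d_M(\tau)$ because $M\geq j_0$.
Hence
\begin{equation*}
Z_M(\Theta_\tau)=d_M(\tau)-\int_{\OO^\times\setminus U^h}\Theta_\tau(\alpha(y))\,d^\times y.
\end{equation*}
This proves (1), and (2) follows by Lemmas \ref{lem:proj} and \ref{lem:pass}.
\end{proof}

\subsection{Conductors}
Write $D(\tau)=|n|q^{m-M}(b_m(\tau)+e(\tau))$.
Let $\tau$ be square integrable with $c=c(\tau)\geq2$, and put $l=\lfloor c/2\rfloor$, so that $l\geq j_0$.
Put
\begin{equation*}
W(\tau)=1+\frac12\sum_{1\neq\zeta\in\mu_n/\mu_{n_l}}\Phi(\zeta),\qquad I(\tau)=\int_{\mu_nU^{l-1}\setminus\mu_nU^l}\Phi(y)\,d^\times y.
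\end{equation*}

\begin{proposition}\label{prop:first}
For any $n$ we have $W>0$ and $I\leq0$, with $W=1$ and $I=0$ if $\tau$ is minimal.
Moreover:
\begin{enumerate}[(1)]
\item $b_m=e=0$ for $m\leq k(c-1)$, and $b_m=W$ for $m=k(c-1)+1$.
\item Let $c$ be even and $k(c-1)<m\leq k(c)$. Then $b_m=W$ if $I=0$ or $m\leq\phi(l-1)+s_{l+1}$, and $b_m>W$ otherwise.
\item If $c$ is even and $m=k(c)+1$, then $b_m\geq2W$.
\end{enumerate}
\end{proposition}
\begin{proof}
The vanishing of $e$ was seen in \S\ref{sec:GL2}.
For $M=2i-1$, the definitions give $\lambda=q^{i-1}$ on all of $\mu_nU^{i-1}$.
If $\tau$ is minimal, then $\Phi$ is supported on $U^l$.
The integral in \eqref{eq:D} therefore vanishes for $M\leq2l+1$, and all assertions follow.

Otherwise $c=2l$ and $c(\chi)=l$.
The integrand in \eqref{eq:D} is $\chi$ times a $U^h$-invariant function, so the integral vanishes if $h<l$.
Let $2l-1\leq M\leq2l+1$.
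Then $\lambda$ takes a constant value $\lambda_0$ on $\mu_nU^l$, and a constant value $\lambda_1$ on $\mu_nU^{l-1}\setminus\mu_nU^l$.
The factor $\lambda(y)|y-1|-1$ vanishes on $U^l\setminus U^h$.
If we replaced $\lambda_0$ and $\lambda_1$ by $q^{l-1}$, the integrand on $\OO^\times\setminus U^l$ would vanish on $U^{l-1}$ and be $\chi$ times a $U^{l-1}$-invariant function.
Its integral would be zero.
Hence the true integral is
\begin{equation*}
\frac{\lambda_0-q^{l-1}}{q^l-q^{l-1}}\cdot2(W-1)+(\lambda_1-q^{l-1})I.
\end{equation*}
The first term is $0$, $W-1$ and $2(W-1)$ for $M=2l-1$, $2l$ and $2l+1$ respectively.
For $M=2l-1$ we have $\lambda_1=q^{l-1}$.
For $M=2l$ we have $\lambda_1\leq q^{l-1}$, with equality exactly when $m\leq\phi(l-1)+s_{l+1}$.
Note that $s_{l+1}\leq s_l+n_l$, since $s_l+n_l$ exceeds $\phi(l)$ and is congruent to $s_{l+1}$ modulo $n_{l+1}$.
Hence $\lambda_1\leq q^{l-1}$ for $M=2l+1$ as well.

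It remains to find the signs of $W$ and $I$.
Put $f(y)=(2-\dd_{c_0-1}\max(|y-1|,q^{1-l}))^+$.
This is a nonnegative combination of the indicator functions of $U^0,\dots,U^{l-1}$, and $\Phi=\chi f$ outside $U^l$.
The integral of $\chi f$ over $\mu_nU^{l-1}$ is zero, so $I=-\int_{\mu_nU^l}\chi f\,d^\times y$.
The integral of a character over a subgroup is nonnegative, so $I\leq0$.
Finally $W=1-\frac12f(1)-\frac12(q^l-q^{l-1})I>0$, because $f(1)<2$.
\end{proof}

\begin{corollary}\label{cor:cond}
Let $n$ be even, and suppose that the lift $\tau$ of $(\pi,\eta)$ is square integrable with $c=c(\tau)\geq2$.
Then $c^\varepsilon_\eta(\pi)=\max(c^\varepsilon(\eta),m_1)$, where
\begin{equation*}
m_1=\begin{cases}k(c-1)+1,&\text{if $c$ is odd or }W+e_l\neq0,\\ \phi(l-1)+s_{l+1}+1,&\text{if $c$ is even, }W+e_l=0\text{ and }I\neq0,\\ k(c)+1,&\text{if $c$ is even, }W+e_l=0\text{ and }I=0.\end{cases}
\end{equation*}
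\end{corollary}
\begin{proof}
By Proposition \ref{prop:first}, $m_1$ is the least $m$ with $T^\varepsilon_m(\pi,\eta)\neq0$.
As $\pi$ is unitary, the projections are orthogonal, so this trace is nonnegative and nondecreasing in $m$.
Now use Lemma \ref{lem:proj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deep}]
Put $l_0=\lfloor c_0/2\rfloor$ and $c=c(\tau)$.
The hypothesis gives $n_j=1$ for $j\geq l_0$, and $\phi(j)=j+\ord(n)$ for $j\geq l_0-1$.
So $k(i)=i+2\ord(n)$ for $i\geq c-1$, and the case $m'<c$ follows from Proposition \ref{prop:first}.

Let $m'\geq c$. Then $M=m'$.
Also $m\geq c^\varepsilon(\eta)$, since $m\geq\phi(l)$ and $U^{\phi(l)}=(U^l)^n$.
The function $\Phi$ is supported on $U^{l_0}$, and $\lambda(y)=|y-1|^{-1}$ on $U^{l_0}\setminus U^h$.
Thus, for either parity of $n$,
\begin{equation}\label{eq:deep}
D(\tau)=|n|^{-1}\bigl(m'-c+1+e(\tau)\bigr).
\end{equation}
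For even $n$, take $\delta=\xi$ of trace zero, so that $\ord(\xi-\bar\xi)=\ord(2)<l_0$.
By Lemma \ref{lem:unr}, $e(\tau)=0$ if $c_0$ is odd.
If $c_0$ and $M$ are even, put $\theta'(x)=\theta(x)\chi(x\bar x)$. Then \eqref{eq:etau} gives
\begin{equation*}
e(\tau)=(-1)^{\varepsilon+l_0+\ord(2)}\,\theta'(\xi)\rho(\xi^n)^{-1}.
\end{equation*}
This is a sign, because $\theta'(\xi)^2=\omega(\xi^2)=\rho(\xi^n)^2$.
The assertion on newforms follows from \eqref{eq:new}.
\end{proof}

\begin{remark}
We give three special cases.
\begin{enumerate}[(a)]
\item Let $n=2$, $p$ odd and $\tau$ supercuspidal. Then $c(\tau)=\max(c_0,2c(\eta))$. So the supercuspidal formulae of \cite{ish} keep their shape for every $\eta$, with this number in place of $c_0$.
\item Let $n=2$, $F=\Q_2$, $\varepsilon=0$ and $\rho=1$. Then $k(1),k(2),k(3)$ are $2,4,5$. The dimensions at $m=2,3,4,5$ are $d_1(\tau)$, $d_2(\tau)$, $2d_2(\tau)$, $2d_3(\tau)$. This is the pattern of the trace identities in \cite{niw,ued}.
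\item Let $n=3$, $F=\Q_3(\mu_3)$, $\varepsilon=0$ and $\rho=1$. Let $\Pi$ be the cubic theta representation, whose lift is trivial. Then $T_m^0(\Pi,\rho)=1,1,2,5,5,8,11$ for $m=3,\dots,9$.
\end{enumerate}
\end{remark}

\section{Covers of odd degree}\label{sec:odd}
Let $n\geq3$ be odd, so that $e(\tau)=0$ for every $\tau$.
Write $\Pi=\Pi(\pi,\eta)=\Pi_1\oplus\dots\oplus\Pi_g$ with $\Pi_i$ irreducible, and let $\tau_i$ be the lift of $\Pi_i$.
By Clifford theory, the $\Pi_i$ are twists of one another by characters whose squares are unramified.

Let $w_\varepsilon$ be the sum of the dimensions of the twisted Jacquet modules $\pi_{N,\psi}$.
Here $\psi$ runs over the $\OO^{\times2}$-orbits of additive characters which are trivial on $\pp^{-\varepsilon}$ but not on $\pp^{-\varepsilon-1}$.

\begin{theorem}\label{thm:odd}
For $m\geq c^\varepsilon(\eta)$ we have
\begin{equation*}
\dim\pi^{K^\varepsilon_m}_\eta=\frac12\sum_{i=1}^gD(\tau_i)+\frac{\sgn(w_0-w_1)}2\,(-1)^{k(M)+\varepsilon}\,|n|q^{m-M}g_M.
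\end{equation*}
Here $g_M=0$ for odd $M$. For even $M$, it is the number of $i$ with $\tau_i\cong\tau_i\otimes\kappa$ and $c(\tau_i)\leq M$.
\end{theorem}

By Lemmas \ref{lem:proj} and \ref{lem:pass} and Theorem \ref{thm:even} (1), it remains to compute $S^\varepsilon_m$.
We have $A\Pi(x)=\kappa(\det x)\Pi(x)A$.
If $\tau_1\not\cong\tau_1\otimes\kappa$, then $A$ moves every isotypic component of $\Pi$, so $S^\varepsilon_m=0$ and the theorem holds.

From now on assume that $\tau_1\cong\tau_1\otimes\kappa$.
Then $\tau_1$ is either $\pi(\chi,\chi\kappa)$, or supercuspidal with $c_0$ even.
The space $\Pi^{A=1}$ is a representation of the kernel of $\kappa\circ\det$.
Its irreducible constituents are twists of one another, and each induces irreducibly to $\wt H$.
So we may choose the $\Pi_i$ to be $A$-stable, and to be twists of one another compatibly with $A$.

\subsection{The twisted trace}
\begin{lemma}\label{lem:twist}
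There are numbers $\iota_j$ $(j\geq j_0)$, independent of $m$ and $\varepsilon$, such that $S_m^\varepsilon=0$ for odd $M$ and $S^\varepsilon_m=(-1)^{k(M)+\varepsilon}|n|q^{m-M}\iota_h$ for even $M$.
\end{lemma}
\begin{proof}
The twisted character $\Theta^A(x)=\tr(A\Pi(x))$ is a finite signed sum of conjugates of $\tr\Omega\cdot\Theta_\pi$, so it is locally integrable.
Conjugation by $y$ multiplies it by $\kappa(\det y)$.
Suppose that it is nonzero above a regular element $x$.
For $y\in F[x]^\times$, the commutator of lifts of $x$ and $y$ must equal $\kappa(\det y)$.
As $n$ is odd, both are trivial.
Hence $F[x]\cong E$, and $x\in E^{\times n}$ by \cite[\S0.1]{kp}.

By \eqref{eq:coc}, $\Theta^A(\s(x))=\kappa(x_{21})\Theta^A(P)$ for a function of the characteristic polynomial $P$.
Define $\Theta^\kappa$ on $\mathcal P$, supported on the polynomials with roots in $E\setminus F$, by
\begin{equation*}
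|x^n-\bar x^n|\,\Theta^A(x^n,\bar x^n)=n|n|^{-1}|x-\bar x|\,\Theta^\kappa(x,\bar x).
\end{equation*}
Then \eqref{eq:push} holds for the pair $\Theta^A,\Theta^\kappa$.
The proof of Proposition \ref{prop:trace} gives
\begin{equation*}
S^\varepsilon_m=|n|q^m\sum_{k\geq m}(-1)^{k+\varepsilon}B_k(\Theta^\kappa).
\end{equation*}
In Proposition \ref{prop:B} we now have $\Phi=0$, $e_j=0$ and $v_{2j-1}=v_{2j}$.
Since $k(2j)-k(2j-1)=n_j$ is odd, the terms cancel in pairs.
The lemma follows with $\iota_j=q^{2j}v_{2j}$.
\end{proof}

We shall prove that
\begin{equation}\label{eq:iota}
\iota_j=\epsilon\,g_{2j}\quad\text{for all }j\geq j_0,\qquad\text{with a fixed sign }\epsilon.
\end{equation}
First we explain how the sign is found.
The quotient $\pi^{N_{-\varepsilon}}/\pi^{N_{-\varepsilon-1}}$ is the sum of the representations of $\wt T_0$ induced from the $\pi_{N,\psi}$ which occur in $w_\varepsilon$.
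Hence
\begin{equation*}
w_\varepsilon\dim\eta=\lim_{m\to\infty}\bigl(\dim\pi^{K^\varepsilon_m}_\eta-\dim\pi^{K^{\varepsilon+1}_{m-1}}_\eta\bigr).
\end{equation*}
For large $m$ we have $k(M)=m$, $M=m-2\ord(n)$ and $\lambda(y)=\min(q^{\phi(r(y))-\ord(n)},\dd_M/2)$.
So $b_m$ does not depend on $\varepsilon$, and $b_m-b_{m-1}=1+\frac12\sum_{\zeta\neq1}\Phi(\zeta)$.
Writing $\Phi_i$ for the function attached to $\tau_i$, we obtain for large $j$
\begin{equation}\label{eq:wh}
2|n|\,w_\varepsilon\dim\eta=\sum_{i=1}^g\Bigl(1+\frac12\sum_{1\neq\zeta\in\mu_n}\Phi_i(\zeta)\Bigr)+(-1)^\varepsilon\iota_j.
\end{equation}
Thus \eqref{eq:iota} forces $\epsilon=\sgn(w_0-w_1)$, and it implies Theorem \ref{thm:odd}.

\subsection{Principal series representations}
Let $\tau_i=\pi(\chi_i,\chi_i\kappa)$.
Then $\Pi_1$ is induced from a representation $\sigma$ of the diagonal torus.
Let $w$ be the lift by $\s$ of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
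The map $f\mapsto(Af)(1)$ is $N$-invariant.
So there is an endomorphism $J$ of the space of $\sigma$ such that
\begin{equation*}
(Af)(1)=J\int_Ff(wu(b))\,db\qquad\text{whenever }f(1)=0.
\end{equation*}
For diagonal $a$ we have $J\sigma(waw^{-1})=\kappa(\det a)\sigma(a)J$.

Embed $\OO_E^\times$ in $\GL_2(\OO)$, and let $x\in\OO_E^{\times n}$ be regular.
Put $c=x_{21}$ and $d=\det x$, so that $|c|=|x-\bar x|$.
Let $K'$ be the lifted principal congruence subgroup of a large level $k$.
The space $\Pi_1^{K'}$ is a sum of $(q+1)q^{k-1}$ copies of $\sigma$, indexed by $\mathbb P^1(\OO/\pp^k)$.
The preimage of $\OO_E^\times$ permutes them transitively and commutes with $A\Pi_1(\s(x))$.
So all diagonal blocks of this operator have the same trace.

We compute the block at the identity coset.
The element $wu(b)\s(x)$ lies in that coset exactly when $b$ lies in a ball of volume $q^{-k}|c|^{-2}$ around $-x_{11}/c$.
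On this ball the integrand is given by $|c|\,\sigma(w\s(x_0))$, where $x_0=\left(\begin{smallmatrix}0&-d/c\\c&0\end{smallmatrix}\right)$.
Therefore
\begin{equation*}
\tr\bigl(A\Pi_1(\s(x))\mid\Pi_1^{K'}\bigr)=(1+q^{-1})\,|x-\bar x|^{-1}\tr\bigl(J\sigma(w\s(x_0))\bigr).
\end{equation*}
Conjugating $x_0$ by $\alpha(y)$ shows that the last trace is $\kappa(c)$ times a function of $d$.
By the central character of $\sigma$, that function is a multiple of $a^n\mapsto\chi_1(a)$.
The other $\Pi_i$ are twists of $\Pi_1$.
Hence there is a single constant $C$ with
\begin{equation*}
|x-\bar x|\,\Theta^\kappa(x,\bar x)=2C\sum_i\chi_i(x\bar x),\qquad\text{and so}\qquad\iota_j=Cg_{2j}.
\end{equation*}

Now \eqref{eq:wh} reads $2|n|w_\varepsilon\dim\eta=g(n+(-1)^\varepsilon C)$.
The representation $\pi$ is a summand of the reducible unitary principal series of $\wt G$ attached to $\kappa$.
By Szpruch \cite[Theorem 1]{szp}, which includes wild covers, $\dim\pi_{N,\psi}=\frac12|n|^{-1/2}(n\pm1)$.
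The sign there depends only on the conductor of $\psi$, and alternates with it.
Comparing the ratios $w_0/w_1$ gives $C=\pm1$, which proves \eqref{eq:iota}.

\subsection{Supercuspidal representations}
Suppose first that $p=2$, so that $p\nmid n$ and $R=\OO^\times$.
By \eqref{eq:deep} and Proposition \ref{prop:first}, $T^\varepsilon_m(\Pi_i,\rho)=(m-c(\tau_i)+1)^+$.
Let $Y$ be the image of $\pr_{-\varepsilon}-\pr_{-\varepsilon-1}$ on $\Pi_i^\rho$.
For $m\geq2$, the trace of $(\pr_{-\varepsilon}-\pr_{-\varepsilon-1})\opr_{m+\varepsilon}$ on $\Pi_i^\rho$ is $1$ if $m\geq c(\tau_i)$, and $0$ otherwise.
Letting $m\to\infty$, we see that $Y$ is a line.

On the other hand, $Y$ is the $\rho$-eigenspace of $R$ in $(\Pi_i)_{N,\psi}$, for $\psi$ as in the definition of $w_\varepsilon$.
The element $\s(\varpi1_2)$ commutes with $N$ and $A$, and it permutes the $n$ eigenspaces of $R$ transitively.
So $A$ acts on $(\Pi_i)_{N,\psi}$ by a sign.
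Conjugation by the $\alpha(y)$ shows that this sign is $\epsilon(-1)^\varepsilon$, and twisting shows that $\epsilon$ does not depend on $i$.
Hence $S^\varepsilon_{2j}-S^{\varepsilon+1}_{2j-1}=\epsilon(-1)^\varepsilon g_{2j}$.
By Lemma \ref{lem:twist} the left side is $(-1)^\varepsilon\iota_j$, which proves \eqref{eq:iota}.

Now let $p$ be odd.
We reduce to the cover $\wt G'$ of degree $2n$, defined by the product of $(\cdot,\cdot)$ and the quadratic Hilbert symbol.
The compact induction in the next proof is the analogue for covers of a theorem of Weissman \cite{wei}; we include the short argument on the tree.

\begin{lemma}\label{lem:double}
Let $p$ be odd and $\pi$ supercuspidal.
There are an irreducible genuine supercuspidal representation $\pi'$ of $\wt G'$ and a twist $\eta\mapsto\eta'$ by a fixed genuine character of the double cover of $T_0$, such that $T^\varepsilon_m(\pi,\eta)=T^\varepsilon_m(\pi',\eta')$ for all $\eta$, $\varepsilon$ and $m\geq1$.
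\end{lemma}
\begin{proof}
Fix a smooth functional $\ell\neq0$ on $\pi$ and a vertex $o$ of the tree of $G$.
For $v\neq0$, the set $\Sigma(v)=\{\gamma o\mid\ell(\pi(\gamma)^{-1}v)\neq0\}$ is finite and nonempty, and its diameter is even.
Let $2\varrho$ be the least diameter which occurs.
For a vertex $x$, let $V_x$ be the space of vectors $v$ with $\Sigma(v)$ inside the ball of radius $\varrho$ around $x$.
It is finite-dimensional and stable under the stabilizer $\wt G_x$, and it is nonzero for some $x$.

We claim that the spaces $V_x$ are linearly independent.
Suppose that $\sum v_i=0$ with $0\neq v_i\in V_{x_i}$ and the $x_i$ distinct.
Let $x_1$ be an end of the subtree spanned by the $x_i$.
As $\Sigma(v_1)$ has diameter $2\varrho$, it contains a vertex at distance $\varrho$ from $x_1$ and at greater distance from all other $x_i$.
This vertex lies in no other $\Sigma(v_i)$, which is absurd.
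Therefore $\pi=\cInd_{\wt G_x}^{\wt G}V_x$ for some $x$.

The double cover splits uniquely over $G_x$, which defines a genuine character $\sgn_x$.
For two vertices $x,x'$ in the same orbit, $\sgn_x$ and $\sgn_{x'}$ agree on $G_x\cap G_{x'}$.
Indeed, after conjugation this group is generated by $T_0$ and pro-$p$ groups, and the two vertices differ by an element of the diagonal torus, whose double cover is abelian.
Let $\pi'$ be compactly induced from $V_x\otimes\sgn_x$.
By Mackey's formula, $\pi'\cong\pi\otimes\sgn_{x'}$ on the stabilizer of any $x'$ in the orbit of $x$.
Hence $\pi'$ is admissible, and its endomorphisms are scalars by Frobenius reciprocity.
It is unitary, so it is irreducible and supercuspidal.
For $m\geq1$, the group $N_{-\varepsilon}T_0\bar N_{m+\varepsilon}$ fixes an edge of the standard apartment, hence one such $x'$.
The lemma follows with $\eta'=\eta\otimes\sgn_{x'}$.
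\end{proof}

Let $\tau'$ be the lift of $(\pi',\eta')$, which is square integrable, and let $\rho'$ be the character attached to $\eta'$.
As $p$ is odd, the data $\phi$, $R$, $j_0$, $s_j$, $M$ and $\lambda$ are the same for the two covers.
Replacing $\varepsilon$ by $\varepsilon+n$ preserves these data, and changes the signs of $S^\varepsilon_m$ and $e(\tau')$.
We separate the even and odd parts of the identity in Lemma \ref{lem:double}.
By Theorem \ref{thm:even} (1) and \eqref{eq:etau}, we obtain
\begin{equation}\label{eq:match}
\sum_ib_m(\tau_i)=2b_m(\tau'),\qquad\iota_j=\begin{cases}\iota,&c(\tau')\leq2j,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Here $\iota=\rho'(\xi^{2n})^{-1}\Theta_{\tau'}(\xi)$ for a unit $\xi\in E$ of trace zero.
We use Lemma \ref{lem:unr} as in the proof of Corollary \ref{cor:deep}.
It gives $\iota=\pm2$ if $\tau'$ is supercuspidal with even minimal conductor, and $\iota=\pm1$ if $\tau'$ is a twist of the Steinberg representation.

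The $\tau_i$ are tame twists of one another, so they have the same conductor and the same $W$.
We have $c(\tau')\geq2$, since otherwise $b_1(\tau')=1$ while all $b_1(\tau_i)$ vanish.
Proposition \ref{prop:first} (1) and \eqref{eq:match} now give
\begin{equation*}
c(\tau')=c(\tau_i),\qquad 2W(\tau')=g\,W(\tau_1).
\end{equation*}
To prove \eqref{eq:iota}, it remains to see that $|\iota|=g$.
Changing $\eta$ only twists $\Pi$ and $\tau'$, so it affects neither number.
We choose $\eta$ so that $c(\tau_1)=c(\tau')$ is as small as possible.

Write either of $\tau_1$ and $\tau'$ as $\tau_0\otimes\chi$, and put $l_0=\max(1,\lfloor c_0/2\rfloor)$.
Its central character is trivial on the relevant group of roots of unity.
Hence $\chi^2$ is trivial on those roots which lie in $U^{l_0}$.
They form a group of odd order, so $\chi$ is trivial on them.
Thus $\chi$ agrees on $U^{l_0}$ with the $n$-th (resp.\ $2n$-th) power of a character.
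By \S\ref{subsec:pass} and the choice of $\eta$, it follows that $c(\chi)\leq l_0$.
In particular $\tau_1$ is minimal, its conductor is even, and $W(\tau_1)=1$.

If $\tau'$ is supercuspidal, it too is minimal of even conductor.
Then $W(\tau')=1$ and $g=2=|\iota|$.
Otherwise $\tau'$ is the twist of the Steinberg representation by a tame character $\chi$.
This character is nontrivial on $\mu_{2n}$, for otherwise another $\eta$ would give $c(\tau')=1$.
Then $W(\tau')=1-\frac12$ and $g=1=|\iota|$.
This proves \eqref{eq:iota} in the last case, and with it Theorems \ref{thm:odd} and \ref{thm:main}. \qed

\begin{thebibliography}{99}
\bibitem{al}A. O. L. Atkin and J. Lehner, {\it Hecke operators on $\Gamma_0(m)$}, Math. Ann. {\bf 185} (1970), pp. 134--160.
\bibitem{bkp}E. M. Baruch, M. Karameris and S. Purkait, {\it Hecke subalgebras and local newforms for the metaplectic double cover of $\SL_2(\Q_p)$}, arXiv:2608.29922 (2026).
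\bibitem{bh}C. J. Bushnell and G. Henniart, {\it The Local Langlands Conjecture for $\GL(2)$}, Grundlehren Math. Wiss. {\bf 335}, Springer (2006).
\bibitem{cas}W. Casselman, {\it On some results of Atkin and Lehner}, Math. Ann. {\bf 201} (1973), pp. 301--314.
\bibitem{fli}Y. Z. Flicker, {\it Automorphic forms on covering groups of $\GL(2)$}, Invent. Math. {\bf 57} (1980), pp. 119--182.
\bibitem{fk}Y. Z. Flicker and D. A. Kazhdan, {\it Metaplectic correspondence}, Publ. Math. IH\'ES {\bf 64} (1986), pp. 53--110.
\bibitem{ggp}W. T. Gan, B. H. Gross and D. Prasad, {\it Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque {\bf 346} (2012), pp. 1--109.
\bibitem{ish}H. Ishimoto, {\it Conductors and local newforms for the metaplectic group of rank 1}, arXiv:2410.16564 (2024).
\bibitem{ish2}H. Ishimoto, {\it Kohnen--Ueda local newforms}, arXiv:2608.22442 (2026).
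\bibitem{kt}E. Karasiewicz and S. Takeda, {\it Minimal depth $K$-types for wild double covers and Shimura correspondences}, arXiv:2510.23265 (2025).
\bibitem{kp}D. A. Kazhdan and S. J. Patterson, {\it Metaplectic forms}, Publ. Math. IH\'ES {\bf 59} (1984), pp. 35--142.
\bibitem{kp2}D. A. Kazhdan and S. J. Patterson, {\it Towards a generalized Shimura correspondence}, Adv. Math. {\bf 60} (1986), pp. 161--234.
\bibitem{lr}J. Lansky and A. Raghuram, {\it Conductors and newforms for $\SL(2)$}, Pacific J. Math. {\bf 231} (2007), pp. 127--153.
\bibitem{li}W.-W. Li, {\it La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 45} (2012), pp. 787--859.
\bibitem{man}D. Manderscheid, {\it On the supercuspidal representations of $\SL_2$ and its two-fold cover. I}, Math. Ann. {\bf 266} (1984), pp. 287--295.
\bibitem{mil}J. Milnor, {\it Algebraic $K$-theory and quadratic forms}, Invent. Math. {\bf 9} (1970), pp. 318--344.
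\bibitem{moo}C. C. Moore, {\it Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES {\bf 35} (1968).
\bibitem{niw}S. Niwa, {\it On Shimura's trace formula}, Nagoya Math. J. {\bf 66} (1977), pp. 183--202.
\bibitem{rs}B. Roberts and R. Schmidt, {\it On the number of local newforms in a metaplectic representation}, Arithmetic geometry and automorphic forms, Adv. Lect. Math. {\bf 19}, Int. Press (2011), pp. 505--530.
\bibitem{sai}H. Saito, {\it On Tunnell's formula for characters of $\GL(2)$}, Compos. Math. {\bf 85} (1993), pp. 99--108.
\bibitem{sw}G. Savin and A. Wood, {\it On the metaplectic group in even residual characteristic}, arXiv:1511.04821 (2015).
\bibitem{szp}D. Szpruch, {\it Whittaker spaces for reducible unitary principal series representations of $\wt{\SL_2(F)}$}, arXiv:2411.11460 (2024).
\bibitem{tun1}J. B. Tunnell, {\it On the local Langlands conjecture for $\GL(2)$}, Invent. Math. {\bf 46} (1978), pp. 179--200.
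\bibitem{tun2}J. B. Tunnell, {\it Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. {\bf 105} (1983), pp. 1277--1307.
\bibitem{ued}M. Ueda, {\it The decomposition of the spaces of cusp forms of half-integral weight and trace formula of Hecke operators}, J. Math. Kyoto Univ. {\bf 28} (1988), pp. 505--555; Supplement, ibid. {\bf 31} (1991), pp. 307--309.
\bibitem{wei}M. H. Weissman, {\it An induction theorem for groups acting on trees}, Represent. Theory {\bf 23} (2019), pp. 205--212.
\bibitem{zou}J. Zou, {\it Local metaplectic correspondence and applications}, arXiv:2209.05852 (2022).
\end{thebibliography}
\end{document}
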